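\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\bar\theta}
\newcommand{\hQ}{\widehat{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Conformally flat almost K\"ahler\\ and contact metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
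\begin{quote}
{\footnotesize We prove that every compact conformally flat almost K\"ahler manifold of dimension at least six is flat and K\"ahler (Theorem \ref{thm:AK}). We also prove that every conformally flat contact metric manifold of dimension at least seven, complete or not, is Sasakian of constant curvature one (Theorem \ref{thm:contact}). This answers a question of D.~E.~Blair in all dimensions except five.}
\end{quote}

\section*{Introduction}

A symplectic form, or a contact form, admits an infinite-dimensional family of associated Riemannian metrics, called \emph{almost K\"ahler} and \emph{contact metrics}, respectively (see \cite{Bla}). This paper asks when such a metric can be (locally) conformally flat. The obvious examples are the flat K\"ahler manifolds and the odd-dimensional unit spheres.

An almost K\"ahler manifold of constant curvature is flat and K\"ahler. This is due to Z.~Olszak \cite{Ols-AK} in dimensions at least eight; for the lower dimensions see J.~Armstrong \cite{Arm}. Conformal flatness is much weaker, as there are noncompact non-K\"ahler examples in every even dimension at least four \cite{CDDHO}. The existence of \emph{compact} non-K\"ahler examples was left open by G.~Bor, L.~Hern\'andez-Lamoneda and M.~Salvai \cite[\S3.3]{BHS}. In dimension four they are now known to exist \cite{Kim}, \cite{BisLeB}. In higher dimensions, the closest results known to us make a further assumption on the curvature, such as one of Gray's identities \cite{Kas} or a sign condition on the Ricci tensor \cite{Kir}. (For the complementary problem of \emph{integrable} structures on compact flat manifolds, see \cite{KYZ}, \cite{WYZ}.)

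A contact metric manifold of constant curvature and dimension at least five is Sasakian of curvature one \cite{Ols-contact}. In dimension three, D.~E.~Blair constructed conformally flat contact metrics of nonconstant curvature, and he asked (see \cite[Chapter 7]{Bla}): \emph{Are there conformally flat contact metric manifolds of dimension at least five which are not of constant curvature}? The answer is known to be negative if the structure is Sasakian \cite{Oku} or $K$-contact \cite{Tan}, if the Ricci operator commutes with the structure tensor \cite{BlaKou} and, more generally, if the Reeb field is an eigenvector of the Ricci operator \cite{GouTso} (see also \cite{GKS}).

We prove the following, with no further assumption on the curvature.

$\bullet$ A compact conformally flat almost K\"ahler manifold of dimension at least six is flat and K\"ahler (Theorem \ref{thm:AK}). Neither compactness nor the bound on the dimension can be removed.

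$\bullet$ A conformally flat contact metric manifold of dimension at least seven is Sasakian of constant curvature one (Theorem \ref{thm:contact}). This statement is local. We do not settle Blair's question in dimension five (see Remark \ref{rem:five}).

Our integrability criteria have an analogue in the work of E.~Loubeau and R.~Pantilie \cite{LouPan} on harmonic morphisms between Weyl spaces. There, harmonicity is expressed through a Weyl connection, and the Ricci tensor evaluated on suitable null directions decides whether the associated null distributions are integrable, that is, whether the map is twistorial \cite[\S5]{LouPan}. Here the harmonic morphism is replaced by a closed fundamental two-form. Integrability is again decided by one null component of the Ricci tensor, and the main task is to show that this component vanishes.

In Sections \ref{section:frames} and \ref{section:curvature}, we write the structure equations of both geometries in null frames. In Section \ref{section:Ricci}, we relate integrability to the Ricci tensor; the two statements there can be deduced from the literature, but we give short direct proofs. The new results are in the last two sections. In Section \ref{section:AK}, the Ricci component is shown to vanish by an integral formula of Sekigawa's type \cite{Sek} and an algebraic inequality. In Section \ref{section:contact}, it is shown to vanish by finding a normal form for the torsion and differentiating it.

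\section{Almost K\"ahler and contact metric structures in null frames} \label{section:frames}

All manifolds are smooth and connected, and all tensors are extended complex multilinearly. For one-forms we put $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$.

\begin{defn}[see \cite{Bla}]
(i) An \emph{almost K\"ahler manifold} is a Riemannian manifold $(M^{2n},g)$ with an orthogonal almost complex structure $J$ such that $\Phi=g(J\cdot,\cdot)$ is closed.

(ii) A \emph{contact metric manifold} is a Riemannian manifold $(M^{2n+1},g)$ with a unit vector field $\xi$ and an orthogonal almost complex structure $J$ on $\xi^{\perp}$ such that $\dif\eta=2\Phi$. Here $\eta=g(\xi,\cdot)$, $J\xi=0$ and $\Phi=g(J\cdot,\cdot)$.
\end{defn}

\begin{rem} \label{rem:Weyl}
An almost Hermitian conformal manifold $(M^{2n},c,J)$, $n\geq2$, has a unique Weyl connection $D$ with $\trace_c(DJ)=0$, called its \emph{Weyl connection} (\cite{Vai}, see \cite[\S3]{LouPan}). If $c$ contains an almost K\"ahler metric then $D$ is its Levi-Civita connection. Conversely, let $n\geq3$ and suppose that the weighted K\"ahler form $\Phi$ of $(M,c,J)$ satisfies $\dif^D\Phi=0$. Then the curvature form $F$ of $D$ on the weight bundle satisfies $F\wedge\Phi=0$, and so vanishes. Thus, locally, $D$ is the Levi-Civita connection of an almost K\"ahler representative of $c$.
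\end{rem}

We treat the two geometries together. In the contact case we put $\iota=\sqrt{-1}$. In the almost K\"ahler case we put $\iota=0$ and delete all the terms containing $\xi$, $\eta$, $\kappa$, $B$ or $V$ below. Repeated indices are summed from $1$ to $n$, except in formulae containing the entries of a diagonal matrix, or where stated otherwise.

Let $e_1,\ldots,e_n$ be a local frame of the $\sqrt{-1}$-eigendistribution $T^{1,0}$ of $J$ such that $g(e_i,\bar e_j)=\delta_{ij}$. Note that $T^{1,0}$ is null. Let $\theta^i,\bt^i,\eta$ be the coframe dual to $e_i,\bar e_i,\xi$, so that $\Phi=\sqrt{-1}\,\theta^i\wedge\bt^i$. The Levi-Civita connection has the form
\[
\nabla e_i=\omega_{ij}e_j+\tau_{ij}\bar e_j+\kappa_i\xi\,,\qquad
\nabla\xi=-\kappa_j\bar e_j-\bar\kappa_je_j\,,
\]
with $\omega$ skew-Hermitian and $\tau$ skew-symmetric.

Let $\cD$ be the exterior covariant derivative of the unitary connection $\omega$. Thus $\cD X_i=\dif X_i-\omega_{ij}\wedge X_j$, with one such term for each lower index, and with $\bar\omega$ in place of $\omega$ for barred lower indices and for the index of $\theta^i$. For a tensor $X$ we write
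\[
\cD X=X_{,k}\,\theta^k+X_{,\bar k}\,\bt^k+X_{,0}\,\eta\,.
\]

\begin{lem}[cf.\ \cite{Bla}] \label{lem:torsion}
We have $\tau_{ij}=T_{ijk}\theta^k$ and $\kappa_i=B_{ik}\theta^k+\iota\,\bt^i$, where $B$ is symmetric and
\begin{equation} \label{e:cyclic}
T_{ijk}=-T_{jik}\,,\qquad T_{ijk}+T_{jki}+T_{kij}=0\,.
\end{equation}
Furthermore,
\begin{equation} \label{e:Dtheta}
\cD\theta^k=\tfrac12\,\bar T_{lmk}\,\bt^l\wedge\bt^m-\eta\wedge\bigl(\bar B_{kl}\bt^l-\iota\,\theta^k\bigr)\,.
\end{equation}
\end{lem}
\begin{proof}
As $\nabla$ is torsion free,
\[
\cD\theta^k=\bt^l\wedge\bar\tau_{lk}-\eta\wedge\bar\kappa_k\,,\qquad
\dif\eta=\theta^i\wedge\kappa_i+\bt^i\wedge\bar\kappa_i\,.
\]
Hence $\dif\Phi$ is twice the real part of $\sqrt{-1}\,(\tau_{ij}\wedge\theta^i\wedge\theta^j+\eta\wedge\kappa_j\wedge\theta^j)$. In both cases $\dif\Phi=0$, and the terms without $\eta$ give $\tau_{ij}(\bar e_k)=0$ and \eqref{e:cyclic}.

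In the contact case put $K_{ik}=\kappa_i(\bar e_k)$. The equation $\dif\eta=2\Phi$ says that $\kappa_i(\xi)=0$, that $\kappa_i(e_k)$ is symmetric and that $K-K^*=2\iota$. The terms of $\dif\Phi$ containing $\eta$ then give $\tau_{ij}(\xi)=0$ and $K+K^*=0$, so $K=\iota$.

Finally, \eqref{e:Dtheta} follows from $T_{lkm}-T_{mkl}=T_{lmk}$.
\end{proof}

By \eqref{e:Dtheta}, the null distribution $T^{1,0}$ is integrable if and only if $T=0$. The structure is K\"ahler, respectively Sasakian, if and only if $T=0$ and $B=0$.

\section{The curvature equations} \label{section:curvature}

From now on $g$ is conformally flat and $n\geq3$. Let
\[
P=\frac{1}{d-2}\Bigl(\Ric-\frac{s}{2(d-1)}\,g\Bigr)
\]
be the Schouten tensor, where $d=\dim M$ and $s$ is the scalar curvature. We use the two standard consequences of conformal flatness: $\nabla P$ is totally symmetric, and the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is given by
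\[
g\bigl(R(\cdot,\cdot)Z,W\bigr)=g(W,\cdot)\wedge P(Z,\cdot)-g(Z,\cdot)\wedge P(W,\cdot)\,.
\]
With $\pi_i=P(e_i,\cdot)$, $\pi_0=P(\xi,\cdot)$ and $\Omega_{ij}=\dif\omega_{ij}-\omega_{ik}\wedge\omega_{kj}$, these give
\begin{align}
\cD\tau_{ij}+\kappa_i\wedge\kappa_j&=\bt^j\wedge\pi_i-\bt^i\wedge\pi_j\,, \label{e:S1}\\
\cD\kappa_i-\tau_{ij}\wedge\bar\kappa_j&=\eta\wedge\pi_i-\bt^i\wedge\pi_0\,, \label{e:S2}\\
\Omega_{ij}-\tau_{ik}\wedge\bar\tau_{kj}+\kappa_i\wedge\bar\kappa_j&=\theta^j\wedge\pi_i-\bt^i\wedge\bar\pi_j\,, \label{e:S3}\\
\cD\pi_i&=\tau_{ij}\wedge\bar\pi_j+\kappa_i\wedge\pi_0\,. \label{e:S4}
\end{align}
We name the components of $P$ as follows:
\[
Q_{ij}=P(e_i,e_j)\,,\qquad V_i=P(e_i,\xi)\,,\qquad A_{i\bar j}=\tfrac12|\iota|^2\delta_{ij}-P(e_i,\bar e_j)\,,
\]
and we put $\hQ=Q+\iota B$. Thus $Q$ and $V$ are multiples of $\Ric(e_i,e_j)$ and $\Ric(e_i,\xi)$, and $A$ is Hermitian.

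\begin{lem}[cf.\ \cite{Gra}, \cite{Ols-AK}] \label{lem:common}
In both cases,
\begin{align}
T_{ijk}\bar T_{lmk}&=A_{i\bar l}\delta_{jm}+A_{j\bar m}\delta_{il}-A_{i\bar m}\delta_{jl}-A_{j\bar l}\delta_{im}\,, \label{e:Gray}\\
T_{ijk,\bar l}&=\hQ_{ik}\delta_{jl}-\hQ_{jk}\delta_{il}\,, \label{e:Tbar}\\
T_{ijk,l}-T_{ijl,k}&=B_{ik}B_{jl}-B_{il}B_{jk}\,. \label{e:Thol}
\end{align}
In particular, if $A=\diag(a_1,\ldots,a_n)$ at a point then the vectors $u_{ij}=(T_{ij1},\ldots,T_{ijn})$, $i<j$, are mutually orthogonal in the Hermitian space $\C^n$, and
\begin{equation} \label{e:rows}
|u_{ij}|^2=a_i+a_j\,.
\end{equation}
\end{lem}
\begin{proof}
Write $\cD\tau_{ij}=\cD T_{ijk}\wedge\theta^k+T_{ijk}\cD\theta^k$ and use \eqref{e:Dtheta}. Then evaluate \eqref{e:S1} on $(\bar e_l,\bar e_m)$, $(\bar e_l,e_k)$ and $(e_l,e_k)$, respectively.
\end{proof}

As $n\geq3$, \eqref{e:rows} shows that $T=0$ implies $A=0$.

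\begin{lem} \label{lem:Codazzi}
In the almost K\"ahler case,
\begin{equation} \label{e:DA}
A_{i\bar l,k}=-Q_{ik,\bar l}-T_{ijk}\bar Q_{jl}\,.
\end{equation}
Also, at a point where $A=\diag(a_1,\ldots,a_n)$,
\begin{equation} \label{e:DQ}
Q_{kj,i}-Q_{ki,j}=a_kT_{ijk}+a_iT_{kij}+a_jT_{jki}\,.
\end{equation}
\end{lem}
\begin{proof}
Here $\pi_i=Q_{ik}\theta^k-A_{i\bar k}\bt^k$. Evaluating \eqref{e:S4} on $(e_k,\bar e_l)$ gives \eqref{e:DA}. Evaluating it on $(e_l,e_k)$ gives
\[
Q_{ik,l}-Q_{il,k}-a_iT_{lki}=-a_kT_{ikl}+a_lT_{ilk}\,,
\]
which is \eqref{e:DQ} after replacing $(i,k,l)$ by $(k,i,j)$.
\end{proof}

\begin{lem} \label{lem:contacteq}
In the contact case, with $a_0=P(\xi,\xi)-\tfrac12$,
\begin{align}
T_{ijk,0}&=-\iota\,T_{ijk}\,, \label{e:T0}\\
T_{ijk}\bar B_{kl}&=V_i\delta_{jl}-V_j\delta_{il}\,, \label{e:TB}\\
B_{ik,l}-B_{il,k}&=2\iota\,T_{kli}\,, \label{e:Bhol}\\
B_{ik,\bar l}&=-T_{ijk}\bar B_{jl}-V_k\delta_{il}\,, \label{e:Bbar}\\
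B_{ik,0}&=Q_{ik}\,, \label{e:B0}\\
A_{i\bar l}&=B_{ik}\bar B_{kl}+a_0\delta_{il}\,. \label{e:AB}
\end{align}
\end{lem}
\begin{proof}
The first two relations are \eqref{e:S1} evaluated on $(\xi,e_k)$ and $(\xi,\bar e_l)$. For the others write
\[
\cD\kappa_i=\cD B_{ik}\wedge\theta^k+B_{ik}\cD\theta^k+\iota\,\cD\bt^i,
\]
and evaluate \eqref{e:S2} on $(e_l,e_k)$, $(\bar e_l,e_k)$, $(\xi,e_k)$ and $(\xi,\bar e_l)$. We obtain, in this order,
\begin{gather*}
B_{ik,l}-B_{il,k}+\iota\,T_{lki}+\iota\,(T_{ikl}-T_{ilk})=0\,,\\
B_{ik,\bar l}+T_{ijk}\bar B_{jl}=-V_k\delta_{il}\,,\qquad
B_{ik,0}+\iota B_{ik}-\iota B_{ik}=Q_{ik}\,,\\
\delta_{il}-B_{ik}\bar B_{kl}=P(e_i,\bar e_l)+P(\xi,\xi)\delta_{il}\,.
\end{gather*}
It remains to note that $T_{ikl}-T_{ilk}=T_{lki}$, by \eqref{e:cyclic}.
\end{proof}

A complex symmetric matrix can be diagonalized by a unitary congruence. So, in the contact case, at any given point we may choose the frame such that
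\begin{equation} \label{e:Takagi}
B=\diag(b_1,\ldots,b_n)\,,\quad b_i\geq0\,,\qquad A=\diag(a_1,\ldots,a_n)\,,\quad a_i=b_i^2+a_0\,.
\end{equation}

\section{Integrability and the Ricci tensor along null directions} \label{section:Ricci}

The two propositions of this section play the part taken, in \cite[\S5]{LouPan}, by the criteria for a harmonic morphism to be twistorial.

\begin{prop}[cf.\ \cite{Kas}, \cite{Arm}] \label{prop:AKRicci}
Let $(M^{2n},c,J)$, $n\geq3$, be a conformally flat almost Hermitian manifold whose Weyl connection $D$ satisfies $\dif^D\Phi=0$. Then the following assertions are equivalent:

{\rm (i)} $J$ is integrable.

{\rm (ii)} The Ricci tensor of $D$ satisfies $\Ric(Y,Y)=0$ for every $Y\in T^{1,0}$.

{\rm (iii)} $D$ is flat and $DJ=0$.
\end{prop}
\begin{proof}
By Remark \ref{rem:Weyl} we may work with an almost K\"ahler metric. Then (i) means $T=0$ and (ii) means $Q=0$. If $T=0$ then $A=0$ and $Q=0$, by Lemma \ref{lem:common}, so $P=0$. Thus (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is obvious.

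Suppose that $Q=0$. Then $T_{ijk,\bar l}=0$, by \eqref{e:Tbar}, and $\cD A=0$, by \eqref{e:DA}. In particular, $|T|^2=T_{ijk}\bar T_{ijk}=2(n-1)\trace A$ is constant. Assume that it is not zero, and diagonalize $A$ at some point.

We claim that $T_{ijk}=0$ unless $a_i=a_j=a_k$. Put $x=T_{jki}$ and $y=T_{kij}$, so that $T_{ijk}=-x-y$. Then \eqref{e:DQ}, for $(i,j,k)$ and for $(j,k,i)$, reads
\[
(a_j-a_k)x+(a_i-a_k)y=0\,,\qquad (a_i-a_j)x+(a_k-a_j)y=0\,.
\]
The determinant of this system is $-\frac12\bigl[(a_i-a_j)^2+(a_j-a_k)^2+(a_k-a_i)^2\bigr]$, which proves the claim.

Fix $l<m$ with $u_{lm}\neq0$, and let $X=X^ke_k$ with $X^k=\bar T_{lmk}$. By the claim and \eqref{e:rows}, $X$ lies in the eigenspace of $A$ with eigenvalue $a=a_l=a_m>0$. Differentiating \eqref{e:Gray} along $e_p$ gives $T_{ijk,p}X^k=0$. Hence $\cD_XT=0$, by \eqref{e:Thol}.

Put $K_{ir}=\Omega_{ir}(X,\bar X)$. As $\cD\theta^k$ has no component of type $(1,1)$ and $T_{ijk,\bar q}=0$, the Ricci identity gives
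\[
T_{ijk,p\bar q}\,X^p\bar X^q=K_{ir}T_{rjk}+K_{jr}T_{irk}+K_{kr}T_{ijr}\,.
\]
Therefore
\begin{equation} \label{e:Bochner}
0=(|T|^2)_{,p\bar q}\,X^p\bar X^q=\bigl(K_{ir}T_{rjk}+K_{jr}T_{irk}+K_{kr}T_{ijr}\bigr)\bar T_{ijk}\,.
\end{equation}
On the other hand, \eqref{e:S3} gives
\[
K_{ir}=-\tau_{ik}(X)\,\overline{\tau_{rk}(X)}-2a\,\bar X^iX^r,
\]
which is a sum of two negative semidefinite Hermitian matrices. So the right hand side of \eqref{e:Bochner} is at most $-2a\sum_{i,j}|T_{ijr}X^r|^2\leq-2a|u_{lm}|^4<0$. This contradiction proves (ii)$\Rightarrow$(i).
\end{proof}

\begin{prop}[cf.\ \cite{GouTso}] \label{prop:contactRicci}
Let $M^{2n+1}$, $n\geq3$, be a conformally flat contact metric manifold such that $\Ric(\xi,Y)=0$ for every $Y\in T^{1,0}$. Then $M$ is Sasakian of constant curvature one.
\end{prop}
\begin{proof}
We have $V=0$. Suppose that $B$ is not identically zero. Then it has constant rank $r\geq1$ on some nonempty open set. At a point of this set take a frame \eqref{e:Takagi} with $b_1,\ldots,b_r>0$.

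By \eqref{e:TB}, $T_{ijk}=0$ if $k\leq r$. By \eqref{e:cyclic}, the same holds if $i,j\leq r$. As $B$ has constant rank, $\cD B$ vanishes on pairs of vectors from the kernel of $B$. Hence \eqref{e:Bbar} gives $T_{ilk}=0$ for $l\leq r$ and $i,k>r$. Thus $T_{ijk}=0$ whenever one of its indices is at most $r$.

If $r\leq n-2$ then \eqref{e:rows} gives both $b_1^2+2a_0=|u_{1n}|^2=0$ and $2a_0=|u_{n-1,n}|^2\geq0$, which is impossible. If $r\geq n-1$ then $T=0$ on the whole open set, and \eqref{e:Thol} gives $b_1b_2=0$. This is also impossible, as $r\geq2$.

Hence $B=0$ on $M$. Then $T=0$ by \eqref{e:Bhol} and $Q=0$ by \eqref{e:B0}. It follows that $A=0$ and, by \eqref{e:AB}, that $a_0=0$. Thus the structure is Sasakian and $P=\frac12g$.
\end{proof}

\section{Compact conformally flat almost K\"ahler manifolds} \label{section:AK}

In this section $M^{2n}$, $n\geq3$, is a conformally flat almost K\"ahler manifold. At a point where $A=\diag(a_1,\ldots,a_n)$ we put
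\[
H_i=\sum_{j,k}|T_{ijk}|^2,\qquad G_i=\sum_{j,k}|T_{jki}|^2,\qquad E=\sum_ia_i(H_i-G_i)\,.
\]

\begin{lem}[cf.\ \cite{Sek}] \label{lem:div}
The globally defined complex vector field $W=T_{ijk}\bar Q_{ik}\,\bar e_j$ satisfies
\[
\Div W=(n-1)\,Q_{ik}\bar Q_{ik}+E\,.
\]
\end{lem}
\begin{proof}
As $\bar\tau_{jl}(e_l)=0$, we have $\Div W=(T_{ijk}\bar Q_{ik})_{,\bar j}$. By \eqref{e:Tbar}, $T_{ijk,\bar j}=(n-1)Q_{ik}$. By the skew-symmetry of $T$ and \eqref{e:DQ}, the remaining term is
\begin{align*}
T_{ijk}\overline{Q_{ki,j}}
&=-\tfrac12\sum_{i,j,k}T_{ijk}\bigl(a_k\bar T_{ijk}+a_i\bar T_{kij}+a_j\bar T_{jki}\bigr)\\
&=-\tfrac12\sum_ia_iG_i+\sum_{i,j,k}a_iT_{ijk}\bar T_{ikj}\,.
\end{align*}
Now $T_{ijk}-T_{ikj}=-T_{jki}$. Taking squared moduli and summing over $j$ and $k$, we obtain $\sum_{j,k}T_{ijk}\bar T_{ikj}=H_i-\frac12G_i$ for each $i$. Hence the remaining term is $E$.
\end{proof}

The main step is that $E$ has a sign. For $n\geq4$ we use, as in \cite{Ols-AK}, the fact that at most $n$ of the vectors $u_{ij}$ can be nonzero. For $n=3$ this says nothing, and we use the Cayley--Hamilton theorem instead.

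\begin{lem} \label{lem:sign}
We have $E\geq0$.
\end{lem}
\begin{proof}
Suppose first that $n=3$. Let $N$ be the $3\times3$ matrix with rows $u_{23}$, $-u_{13}$, $u_{12}$. By \eqref{e:cyclic}, $\trace N=0$. By Lemma \ref{lem:common}, $NN^*=\diag(\mu_1,\mu_2,\mu_3)$ and, with $\mu=\mu_1+\mu_2+\mu_3$,
\[
a_i=\tfrac12\mu-\mu_i\,,\qquad H_i=\mu-\mu_i\,,\qquad G_i=2(N^*N)_{ii}\,.
\]
As $\sum_i(H_i-G_i)=0$, it follows that
\[
E=2\trace(NN^*N^*N)-2\sum_{i<j}\mu_i\mu_j=2\,\|N^2\|^2-2\,\|\adj N\|^2,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm and $\adj N$ is the adjugate matrix. Put $z=\trace N^2$. The Cayley--Hamilton theorem gives $\adj N=N^2-\frac12zI$. Hence $\|\adj N\|^2=\|N^2\|^2-\frac14|z|^2$, and so $E=\frac12|z|^2\geq0$.

Suppose now that $n\geq4$, and order the eigenvalues so that $a_1\leq\cdots\leq a_n$. By \eqref{e:rows},
\begin{equation} \label{e:E}
E=\sum_{i<j}(a_i+a_j)^2-\sum_ka_kG_k\,,\qquad \sum_kG_k=2\sum_{i<j}(a_i+a_j)\,.
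\end{equation}
Also $G_k=2\sum_{i<j}|T_{ijk}|^2$, and the $u_{ij}$ are mutually orthogonal. Hence $G_k\leq2\max|u_{ij}|^2$, by Bessel's inequality. If exactly $n$ of the $u_{ij}$ are nonzero then they form an orthogonal basis, and $G_k$ is at least twice the least of their squared norms.

If $a_1+a_{n-1}>0$ then all the $2n-3$ vectors $u_{ij}$ with $j\geq n-1$ are nonzero, which is impossible as $2n-3>n$. Since $a_i+a_j\geq0$ for $i\neq j$, we conclude that
\[
(a_1,\ldots,a_n)=(-b,b,\ldots,b,c)\,,\qquad c\geq b\geq0\,.
\]

If $b=0$ then $E=(n-1)c^2-c\,G_n\geq(n-3)c^2\geq0$.

If $b>0$ then $u_{ij}\neq0$ for $2\leq i<j$. So $\binom{n-1}{2}\leq n$, which forces $n=4$. Then $u_{12}=u_{13}=0$, and $u_{14},u_{23},u_{24},u_{34}$ have squared norms $c-b$, $2b$, $b+c$, $b+c$. From \eqref{e:E} and $G_4\leq2(b+c)$ we obtain
\begin{align*}
E&=3c^2+2bc+7b^2-\bigl[\,6b(b+c)-2bG_1+(c-b)G_4\,\bigr]\\
&\geq(c-b)(c-3b)+2bG_1\,.
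\end{align*}
This is nonnegative if $c=b$ or $c\geq3b$. If $b<c<3b$ then the four vectors above are nonzero and the least squared norm is $c-b$. So $G_1\geq2(c-b)$, and $E\geq(c-b)(c+b)>0$.
\end{proof}

We can now prove the first main result.

\begin{thm} \label{thm:AK}
Any compact conformally flat almost K\"ahler manifold of dimension at least six is flat and K\"ahler. In particular, it is finitely covered by a flat complex torus.
\end{thm}
\begin{proof}
Integrate the formula of Lemma \ref{lem:div} over $M$. By Lemma \ref{lem:sign} we obtain $Q=0$. Then Proposition \ref{prop:AKRicci} shows that $g$ is flat and that $J$ is parallel. The last assertion follows from Bieberbach's theorem.
\end{proof}

Compactness is necessary, by \cite{CDDHO}. We recall, with no claim of novelty, a simple example which shows that completeness is not sufficient.

\begin{exm}[cf.\ \cite{CDDHO}]
On $\{(x,y)\in\R^n\times\R^n\,|\,x\neq y\}$ put $\nu=(x-y)/|x-y|$ and
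\[
g=\frac{|\dif x|^2+|\dif y|^2}{|x-y|^2}\,,\qquad
\Phi=\frac{(\delta_{ij}-2\nu_i\nu_j)\,\dif x_i\wedge\dif y_j}{|x-y|^2}
=\dif\Bigl(\frac{(x_j-y_j)\,\dif y_j}{|x-y|^2}\Bigr)\,.
\]
As the matrix $(\delta_{ij}-2\nu_i\nu_j)$ is orthogonal, this is a conformally flat almost K\"ahler structure. The coordinates $x+y$, $x-y$ show that $g$ is homothetic to the product $H^{n+1}\times S^{n-1}$. Hence it is complete and not flat and, for $n\geq3$, it is not K\"ahler, by Proposition \ref{prop:AKRicci}.
\end{exm}

\begin{rem}
Theorem \ref{thm:AK} is false in dimension four. The product of the unit two-sphere with a compact hyperbolic surface is conformally flat and K\"ahler, and it has conformally flat deformations which are almost K\"ahler but not K\"ahler (see \cite{Kim}, \cite{BisLeB}).
\end{rem}

\section{Conformally flat contact metric manifolds} \label{section:contact}

In this section $M^{2n+1}$, $n\geq3$, is a conformally flat contact metric manifold. The indices $p,q,r$ run from $2$ to $n$ and are never summed. By Proposition \ref{prop:contactRicci}, we have to exclude the points at which $V\neq0$. We first show that $T$ and $B$ have a rigid form near any such point.

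\begin{lem} \label{lem:normal}
Near a point at which $V\neq0$ there are a smooth frame $e_1,\ldots,e_n$, smooth positive functions $b$, $t$ and a smooth complex function $\beta$ such that
\begin{equation} \label{e:normal}
B=\diag(\beta,b,\ldots,b)\,,\qquad V=(tb,0,\ldots,0)\,,\qquad |\beta|^2=b^2+t^2,
\end{equation}
and the only nonzero components of $T$ are $T_{1pp}=-T_{p1p}=t$.
\end{lem}
\begin{proof}
At a point where $V\neq0$ take a frame \eqref{e:Takagi}, ordered so that $V_1\neq0$. Equation \eqref{e:TB} reads
\begin{equation} \label{e:TBdiag}
b_l\,T_{ijl}=V_i\delta_{jl}-V_j\delta_{il}\,.
\end{equation}
In particular $b_pT_{1pp}=V_1$, so $b_p>0$. Hence $T_{ijp}=0$ if $p\notin\{i,j\}$. Then \eqref{e:cyclic} gives $T_{pq1}=0$.

Let $p\neq q$; such pairs exist as $n\geq3$. By \eqref{e:Gray},
\[
0=\sum_kT_{1pk}\bar T_{qpk}=T_{1pp}\bar T_{qpp}=V_1\bar V_q/b_p^2\,.
\]
Thus $V_q=0$ for all $q\geq2$ and, by \eqref{e:TBdiag}, $T_{pqk}=0$ for all $k$. So $a_p+a_q=0$, and
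\[
b_1^2-b_q^2=a_1-a_q=a_1+a_p=|u_{1p}|^2>0\,.
\]
Hence $b_1>0$, and \eqref{e:TBdiag} gives $T_{1p1}=0$. The last displayed relation becomes $|V_1|^2=b_p^2(b_1^2-b_q^2)$. Interchanging $p$ and $q$, we find $b_p=b_q$.

Denote this common value by $b$ and put $t=|V_1|/b$, so that $b_1^2=b^2+t^2$. Multiplying $e_1$ by a unit complex number, we make $V_1$ positive. This gives the required form at the point.

Finally, $e_1$ is determined by $V$, and so is smooth; hence so are $\beta$, $b$ and $t$. On the orthogonal complement of $e_1$ in $T^{1,0}$, the symmetric form $B/b$ is smooth and unitary. It therefore defines a smooth real structure on this bundle, and any local real orthonormal frame gives $e_2,\ldots,e_n$.
\end{proof}

\begin{thm} \label{thm:contact}
Any conformally flat contact metric manifold of dimension at least seven is Sasakian of constant sectional curvature one.
\end{thm}
\begin{proof}
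By Proposition \ref{prop:contactRicci}, it is enough to show that $V=0$. Suppose not, and take a local frame as in Lemma \ref{lem:normal}. Put
\[
\psi=\omega_{11}\,,\qquad \gamma_p=\omega_{1p}=-\bar\omega_{p1}\,,\qquad \sigma_{pq}=\omega_{pq}+\omega_{qp}\,.
\]
The forms $\psi$ and $\sigma_{pq}$ are purely imaginary. From Lemma \ref{lem:normal} we obtain
\begin{equation} \label{e:DT}
\begin{gathered}
\cD T_{1p1}=-t\gamma_p\,,\qquad \cD T_{pqr}=t(\bar\gamma_p\delta_{qr}-\bar\gamma_q\delta_{pr})\,,\\
\cD T_{1pq}=(\dif t-t\psi)\delta_{pq}-t\sigma_{pq}\,,
\end{gathered}
\end{equation}
and
\begin{equation} \label{e:DB}
\begin{gathered}
\cD B_{11}=\dif\beta-2\beta\psi\,,\qquad \cD B_{1p}=\beta\bar\gamma_p-b\gamma_p\,,\\
\cD B_{pq}=\dif b\,\delta_{pq}-b\sigma_{pq}\,.
\end{gathered}
\end{equation}
We shall derive an algebraic relation between $b$ and $t$, and then show that it is incompatible with their derivatives along $e_1$.

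\emph{Derivatives along $\xi$.} Comparing \eqref{e:DT} with \eqref{e:T0}, we find
\[
\gamma_p(\xi)=0\,,\qquad \xi(t)=0\,,\qquad \sigma_{pq}(\xi)=\bigl(\iota-\psi(\xi)\bigr)\delta_{pq}\,.
\]
Then \eqref{e:B0} and \eqref{e:DB} show that $\hQ=\diag(x,y,\ldots,y)$, where
\begin{equation} \label{e:xy}
x=\xi(\beta)-2\beta\psi(\xi)+\iota\beta\,,\qquad y=\xi(b)+b\,\psi(\xi)\,.
\end{equation}

\emph{Derivatives along $e_p$ and $\bar e_p$.} Let $p\neq q$. By \eqref{e:Tbar}, $T_{1p1,\bar p}=x$ and $T_{pqq,\bar p}=-y$. So, by \eqref{e:DT} and conjugation,
\begin{equation} \label{e:gamma}
\begin{gathered}
t\gamma_p(\bar e_p)=-x\,,\qquad t\bar\gamma_p(\bar e_p)=-y\,,\\
t\bar\gamma_p(e_p)=-\bar x\,,\qquad t\gamma_p(e_p)=-\bar y\,.
\end{gathered}
\end{equation}
By \eqref{e:Thol}, $T_{pqp,q}-T_{pqq,p}=b^2$, and the left hand side equals $2\bar x$. By \eqref{e:Bbar}, $B_{1p,\bar p}=-tb$, and the left hand side equals $(bx-\beta y)/t$. Therefore
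\begin{equation} \label{e:xyvalues}
x=\tfrac12b^2,\qquad \beta y=\tfrac12\,b\,(b^2+2t^2)\,.
\end{equation}

\emph{The algebraic relation.} Differentiate $|\beta|^2=b^2+t^2$ along $\xi$. As $\xi(t)=0$ and $\psi$ is purely imaginary, \eqref{e:xy} gives $\re(\bar\beta x)=b\re y$. By \eqref{e:xyvalues}, this is
\[
\tfrac12b^2\re\beta=\tfrac12b^2\,\frac{b^2+2t^2}{b^2+t^2}\,\re\beta\,.
\]
As $b,t>0$, we obtain $\re\beta=0$. Thus, for a real function $w$,
\begin{equation} \label{e:w}
\beta=\iota w\,,\qquad w^2=b^2+t^2,\qquad y=-\iota\,\frac{b\,(b^2+2t^2)}{2w}\,.
\end{equation}
The imaginary part of the second equation of \eqref{e:xy} now gives $\psi(\xi)=-\iota(b^2+2t^2)/(2w)$. The real part of the first then gives $\frac12b^2=-(b^2+2t^2)-w$, that is,
\begin{equation} \label{e:relation}
2w=-(3b^2+4t^2)\,.
\end{equation}

\emph{Derivatives along $e_1$.} By \eqref{e:DT} and \eqref{e:DB}, $\dif t$ and $\dif b$ are the real parts of $\cD T_{1pp}$ and $\cD B_{pp}$. Hence
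\[
2e_1(t)=T_{1pp,1}+\overline{T_{1pp,\bar1}}\,,\qquad 2e_1(b)=B_{pp,1}+\overline{B_{pp,\bar1}}\,.
\]
From \eqref{e:Tbar}, \eqref{e:Thol} and \eqref{e:gamma},
\[
T_{1pp,\bar1}=-y\,,\qquad T_{1pp,1}=T_{1p1,p}-\beta b=\bar y-\beta b\,.
\]
From \eqref{e:Bbar}, \eqref{e:Bhol} and \eqref{e:gamma},
\[
B_{pp,\bar1}=t\bar\beta\,,\qquad
B_{pp,1}=B_{1p,p}-2\iota t=\frac{b\bar y-\beta\bar x}{t}-2\iota t=\iota t\Bigl(\frac{b^2}{2w}-2\Bigr)\,,
\]
where the last equality uses \eqref{e:xyvalues} and \eqref{e:w}. Thus $2e_1(t)=-\iota wb$ and, by \eqref{e:relation},
\[
2e_1(b)=\iota t\Bigl(\frac{b^2}{2w}-2+w\Bigr)=\iota t\,\frac{9b^2+10t^2}{2w}\,.
\]
With $\lambda=\iota bt/(2w)\neq0$, these read
\begin{equation} \label{e:e1}
e_1(b^2)=\lambda\,(9b^2+10t^2)\,,\qquad e_1(t^2)=-2\lambda\,(b^2+t^2)\,.
\end{equation}

Finally, \eqref{e:w} and \eqref{e:relation} give $4(b^2+t^2)=(3b^2+4t^2)^2$. Take the logarithmic derivative of this along $e_1$. By \eqref{e:e1} we obtain
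\[
\frac{7b^2+8t^2}{b^2+t^2}=2\,\frac{19b^2+22t^2}{3b^2+4t^2}\,.
\]
The left hand side is less than $8$ and the right hand side is greater than $11$. This contradiction shows that $V=0$.
\end{proof}

\begin{cor}
Any complete conformally flat contact metric manifold of dimension $2n+1\geq7$ is the quotient of the standard Sasakian sphere $S^{2n+1}$ by a finite subgroup of $U(n+1)$ acting freely.
\end{cor}
\begin{proof}
By Theorem \ref{thm:contact}, the universal cover is the unit sphere, and $\xi$ lifts to a Killing field of unit length. Such a field has the form $x\mapsto J_0x$ for an orthogonal complex structure $J_0$ on $\R^{2n+2}$, and the covering transformations commute with $J_0$.
\end{proof}

\begin{rem} \label{rem:five}
Theorem \ref{thm:contact} is false in dimension three (see \cite[Chapter 7]{Bla}). In dimension five the identities of Lemmas \ref{lem:common} and \ref{lem:contacteq} still hold, but \eqref{e:Gray} reduces to a single scalar equation, and the proof of Lemma \ref{lem:normal} breaks down. We do not know whether the theorem holds in that dimension. By \cite{GouTso}, a counterexample would have $V\neq0$ somewhere.
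\end{rem}

\end{document}
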